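\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that the four-dimensional Sklyanin algebras coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~P.~Smith recently proved that an algebra $A(\eta)$, defined by an
elliptic quartic, a translation of it, and the vertices of the singular
quadrics through it, is isomorphic to the algebras of Sklyanin, of
Rains--Ruijsenaars, and of Feigin--Odesskii.  We give a short,
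self-contained proof.  An operator that goes back to Feigin and Odesskii
carries the relations of the polynomial ring to those of $A(\eta)$, for
every $\eta$.  Three zeros determine the image of a commutator of
eigenvectors for any subgroup of order four of the curve.  The group of
two-torsion points gives Sklyanin's relations, and a cyclic subgroup gives
those of Feigin and Odesskii.  No addition formula for theta functions is
assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $\tau\in\CC$ with positive imaginary part, and let $\eta\in\CC$.  We write
\[
 \Lambda=\ZZ+\ZZ\tau,\qquad E=\CC/\Lambda,\qquad
 \nu=\tfrac12\eta,\qquad e(z)=\exp(2\pi\ii z).
\]
A bar denotes the image in $E$, and $E[2]$ is the two-torsion subgroup.
We put $[f,g]=f\otimes g-g\otimes f$ and $\{f,g\}=f\otimes g+g\otimes f$.

Let $V$ be the four-dimensional space of entire functions satisfying
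\begin{equation}\label{eq.V}
 f(z+1)=f(z),\qquad f(z+\tau)=e(-4z-2\tau)f(z).
\end{equation}
It embeds $E$ in $\PP V^*$ as a quartic curve.  Four of the quadrics through
this curve are singular; call their vertices $e_1,\dots,e_4$.  Let
$R_\eta\subset V^{\otimes2}$ consist of the tensors that vanish on the graph
$\{(z,z+\overline\eta)\mid z\in E\}$ and at each $(e_k,e_k)$, and set
\[
 A(\eta)=TV/(R_\eta).
\]
This definition comes from Levasseur--Smith \cite{LS}, who built on
Smith--Stafford \cite{SS}.

There are three other constructions.  For $\overline\eta\notin E[2]$,
Sklyanin's algebra $S(\eta)$ \cite{Skl82,Skl83} has generators
$S_0,\dots,S_3$ and relations
\begin{equation}\label{eq.Skl}
 [S_0,S_a]=\ii J_{bc}\{S_b,S_c\},\qquad [S_a,S_b]=\ii\{S_0,S_c\},
\end{equation}
one pair for each cyclic ordering $(a,b,c)$ of $1,2,3$.  In terms of the values
$t_k=\theta_k(\eta)$ of Jacobi's theta functions,
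\[
 J_{23}=\Bigl(\frac{t_1t_2}{t_3t_4}\Bigr)^2,\qquad
 J_{31}=-\Bigl(\frac{t_1t_3}{t_2t_4}\Bigr)^2,\qquad
 J_{12}=\Bigl(\frac{t_1t_4}{t_2t_3}\Bigr)^2 .
\]
The Rains--Ruijsenaars algebra $\mathcal R(\eta)$ \cite[Appendix~B]{RR} and
the Feigin--Odesskii algebra $Q_{4,1}(\mu)$ \cite{FO} are recalled in
\S\ref{sec.RR} and \S\ref{sec.FO}.  The main theorem of Smith's paper
\cite{Smith} says that
\begin{equation}\label{eq.main}
 \begin{aligned}
 A(\eta)&\cong S(\eta) &&(\overline\eta\notin E[2]),\\
 A(\eta)&=\mathcal R(\eta) &&(\eta\in\CC),\\
 A(\eta)&\cong Q_{4,1}(-\tfrac12\eta)\cong Q_{4,1}(\tfrac12\eta)^{\mathrm{op}}
 &&(\eta\in\CC).
 \end{aligned}
\end{equation}
We reprove all of \eqref{eq.main}, torsion parameters included.  The results
of \cite{Smith} on modules, central elements, and automorphisms are not
treated here.

Smith counts dimensions with the base-point-free pencil trick and then takes
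the three algebras in turn.  For $S(\eta)$ he uses Jacobi's addition
formulas.  For $\mathcal R(\eta)$ he uses Jacobi's five-term identity and a
configuration of secant lines.  For $Q_{4,1}$ he locates the vertices with the
Heisenberg group, and quotes from Chirvasitu--Kanda--Smith \cite{CKS} both the
dimension of the relation space and its vanishing on the graph.  The
isomorphism $\mathcal R(\eta)\cong S(\eta)$ was proved earlier in
\cite[Thm.~B.4]{RR}, and \cite[\S3.4]{Smith} describes earlier computations of
Stafford, Chan--Chirvasitu--Smith, and Mizomov that relate Sklyanin's algebras
to $Q_{4,1}$.

Our proof rests on the operator
\begin{equation}\label{eq.Phi}
 (\Phi_\eta r)(x,y)=\frac{\theta_1(x-y+\eta)}{\theta_1(x-y-\eta)}\,
 r(x-\nu,y+\nu).
\end{equation}
On skew tensors this operator is known.  Up to notation it is the case $n=4$
of the map in \cite[Prop.~3.4]{CKS}, which originates in the functional
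realization of Feigin and Odesskii \cite{FO,Od} and is essentially the
definition used by Tate and Van den Bergh \cite{TVdB}.  We add two
observations, for which we know no earlier source.
\begin{enumerate}
\item The operator $\Phi_\eta$ is an equivariant bijection from \emph{all}
tensors vanishing on the diagonal to those vanishing on the graph.  This
reduces the vertex conditions to the case $\eta=0$
(Theorem~\ref{thm.R}).
\item For any subgroup of $E$ of order four, $\Phi_\eta$ sends a commutator of
eigenvectors to a sum of four terms, whose coefficients are determined by
three evident zeros (Lemma~\ref{lem.four}).  Sklyanin's relations and
Feigin and Odesskii's relations are the cases $\ZZ_2\times\ZZ_2$ and $\ZZ_4$
of this one formula.
\end{enumerate}
Up to the value of a constant, the cyclic case of (2) is the theta identity
behind \cite[Prop.~3.4]{CKS}.  We prove it rather than quote it.  The
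argument for $\mathcal R(\eta)$ is a rearrangement of a known one, as
explained in Remark~\ref{rem.RR}.  The only facts we take from the literature
are the elementary properties of theta functions listed in
\S\ref{sec.theta} and in \eqref{eq.FO.basis}.

Section~2 sets up notation and finds the vertices.  In Section~3, the first
subsection proves (1) and (2), and each of the other three deduces one line
of \eqref{eq.main}.  The appendix compares conventions.

\section{Preliminaries}

\subsection{Theta-function conventions}\label{sec.theta}

Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions of modulus $\tau$
\cite[Ch.~21]{WW}, with the variable scaled so that their zeros are the cosets
of $\Lambda$ through $0$, $\frac12$, $\frac12(1+\tau)$, and $\frac12\tau$,
respectively.  These zeros are simple.  The function $\theta:=\theta_1$ is odd
and the other three are even.  Translation acts on the row
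$(\theta_1,\theta_2,\theta_3,\theta_4)$ as follows:
\begin{equation}\label{eq.table}
\begin{array}{c|l}
 z+\frac12 & (\theta_2,\,-\theta_1,\,\theta_4,\,\theta_3)\\[2pt]
 z+\frac12\tau & e(-\frac12z-\frac18\tau)\,
      (\ii\theta_4,\,\theta_3,\,\theta_2,\,\ii\theta_1)\\[2pt]
 z+1 & (-\theta_1,\,-\theta_2,\,\theta_3,\,\theta_4)\\[2pt]
 z+\tau & e(-z-\frac12\tau)\,(-\theta_1,\,\theta_2,\,\theta_3,\,-\theta_4).
\end{array}
\end{equation}
Theta functions of order $n\geq1$ with given multipliers form a space of
dimension $n$.

We view $V^{\otimes2}$ as the space of entire functions $r(x,y)$ that satisfy
\eqref{eq.V} in each variable, and $\bigwedge^2V$ as its subspace of skew
functions.  Put
\[
 K_\eta=\{r\in V^{\otimes2}\mid r(z,z+\eta)=0\text{ for all }z\in\CC\}.
\]

\subsection{Bases adapted to a subgroup of order four}\label{sec.adapted}

Let $G\subset E$ be a subgroup of order four.  Call a family of nonzero
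functions $f_\chi\in V$, indexed by the characters $\chi$ of $G$,
\emph{adapted to $G$} if
\begin{equation}\label{eq.adapted}
 f_\chi(z+\omega)=\chi(\overline\omega)\,m_\omega(z)f_\chi(z)
 \qquad\text{whenever }\overline\omega\in G,
\end{equation}
where $m_\omega(z)=e(a_\omega z+b_\omega)$ with constants
$a_\omega,b_\omega$ independent of $\chi$.  It is enough to check this on
generators of the lattice of such $\omega$.  Since the characters are
distinct, the $f_\chi$ form a basis for $V$.

The operator
\[
 (T_\omega r)(x,y)=\frac{r(x+\omega,y+\omega)}{m_\omega(x)m_\omega(y)}
\]
multiplies $f_\chi\otimes f_\psi$ by $(\chi\psi)(\overline\omega)$.  Hence the
$T_\omega$ give an action of $G$ on $V^{\otimes2}$, in which
$f_\chi\otimes f_\psi$ has \emph{weight} $\chi\psi$.  Every $K_\eta$ is stable
under this action.

By the last two rows of \eqref{eq.table}, the functions
\[
 Y_k(z)=\theta_k(2z),\qquad k=1,2,3,4,
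\]
are adapted to $E[2]$.  For this group the $Y_k\otimes Y_k$ span the tensors
of trivial weight.  The three nontrivial weights correspond to the
partitions $\{1,k\}\cup\{l,m\}$ of $\{1,2,3,4\}$, and each has the basis
$Y_1\otimes Y_k$, $Y_k\otimes Y_1$, $Y_l\otimes Y_m$, $Y_m\otimes Y_l$.

\subsection{The quadrics through \texorpdfstring{$E$}{E}}

\begin{lemma}\label{lem.vertices}
The space $R_\eta$ consists of the elements of $K_\eta$ whose
$E[2]$-invariant component is zero.  Moreover, $R_0=\bigwedge^2V$.
\end{lemma}

\begin{proof}
The equations of the quadrics through $E$ are the symmetric tensors in $K_0$.
This space is the sum of its weight spaces.  A symmetric tensor of
nontrivial weight is a combination of $\{Y_1,Y_k\}$ and $\{Y_l,Y_m\}$.  Their
restrictions to the diagonal, $2Y_1Y_k$ and $2Y_lY_m$, are independent, because
both are nonzero and only the first vanishes at $0$.  Thus every quadric
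through $E$ has the form $\sum c_kY_k^2$.

The four functions $\theta_k^2$ lie in one two-dimensional space of theta
functions, and no two are proportional.  So for each $k$ there is exactly one
quadric through $E$ with $c_k=0$, and its other coefficients are nonzero.
These are the singular quadrics, and their vertices are the coordinate points
for the basis $(Y_k)$.  Therefore $r$ vanishes at all $(e_k,e_k)$ precisely
when every $Y_k\otimes Y_k$ has coefficient zero in $r$.  This is the first
claim.

Skew tensors lie in $R_0$.  Conversely, the symmetric part of an element of
$R_0$ lies in $K_0$, so it is invariant by the first paragraph.  It also lies
in $R_0$, so it is zero.
\end{proof}

\section{The algebras \texorpdfstring{$A(\eta)$, $S(\eta)$,
$\mathcal R(\eta)$, and $Q_{4,1}(-\frac12\eta)$}{A, S, R, and Q}}

\subsection{The operator \texorpdfstring{$\Phi_\eta$}{Phi} and the four-term
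lemma}

\begin{proposition}\label{prop.Phi}
For every $\eta$, formula \eqref{eq.Phi} defines a linear isomorphism
$\Phi_\eta:K_0\to K_\eta$.  It preserves the weights associated to any
adapted basis.  For fixed $r\in K_0$, the tensor $\Phi_\eta r$ depends
holomorphically on $\eta$.
\end{proposition}

\begin{proof}
An element $r\in K_0$ vanishes whenever $x-y\in\Lambda$, so
$\widetilde r=r/\theta(x-y)$ is entire.  Hence
\[
 (\Phi_\eta r)(x,y)=\theta(x-y+\eta)\,\widetilde r(x-\nu,y+\nu)
\]
is entire in $(x,y,\eta)$ and vanishes for $y=x+\eta$.  It has period $1$ in
$x$ and in $y$.  Adding $\tau$ to $x$ multiplies the two factors in
\eqref{eq.Phi} by $e(-2\eta)$ and $e(-4x-2\tau+2\eta)$.  Adding $\tau$ to $y$
multiplies them by $e(2\eta)$ and $e(-4y-2\tau-2\eta)$.  Thus
$\Phi_\eta r\in K_\eta$.  For the same reasons,
\[
 s\longmapsto\frac{\theta(x-y)}{\theta(x-y+2\eta)}\,s(x+\nu,y-\nu)
\]
maps $K_\eta$ to $K_0$, and this map is inverse to $\Phi_\eta$.

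Finally, $\Phi_\eta$ commutes with $T_\omega$, because $x-y$ is unchanged when
$\omega$ is added to both variables and $m_\omega(x)m_\omega(y)$ depends only
on $x+y$.
\end{proof}

\begin{theorem}\label{thm.R}
For every $\eta\in\CC$, $R_\eta=\Phi_\eta(\bigwedge^2V)$.  In particular,
$\dim R_\eta=6$.
\end{theorem}

\begin{proof}
The isomorphism $\Phi_\eta:K_0\to K_\eta$ preserves $E[2]$-weights.  By
Lemma~\ref{lem.vertices}, it therefore carries $R_0=\bigwedge^2V$ onto
$R_\eta$.
\end{proof}

We write $r\sim s$ when $r$ is a nonzero scalar multiple of $s$.

\begin{lemma}[four-term lemma]\label{lem.four}
Let $(f_\chi)$ be adapted to $G$, let $\alpha\neq\beta$ be characters of $G$,
and let $p$ be a zero of $f_\alpha$.  If no $f_\chi$ vanishes at $p+\nu$ or
at $p-\nu$, then
\[
 \Phi_\eta[f_\alpha,f_\beta]\ \sim\
 \sum_{\chi\psi=\alpha\beta}
 \frac{f_\chi\otimes f_\psi}{f_\chi(p+\nu)\,f_\psi(p-\nu)} .
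\]
\end{lemma}

\begin{proof}
The tensor $r=\Phi_\eta[f_\alpha,f_\beta]$ is nonzero and has weight
$\alpha\beta$, so
\[
 r=\sum_{\chi\psi=\alpha\beta}
 b_\chi\,\frac{f_\chi\otimes f_\psi}{f_\chi(p+\nu)\,f_\psi(p-\nu)}
\]
for some scalars $b_\chi$, not all zero.  Let
$\overline\omega\in G-\{0\}$.  Then $\theta(\omega)\neq0$, and
$f_\alpha$ vanishes at both $p$ and $p+\omega$.  Hence
\[
 r(p+\nu+\omega,\,p-\nu)
 =\frac{\theta(\omega+2\eta)}{\theta(\omega)}\,
 [f_\alpha,f_\beta](p+\omega,\,p)=0.
\]
By \eqref{eq.adapted}, the left side equals
$m_\omega(p+\nu)\sum_\chi b_\chi\chi(\overline\omega)$.  So the Fourier
transform of $\chi\mapsto b_\chi$ is supported at $0\in G$, and the four
$b_\chi$ are equal.
\end{proof}

\subsection{Proof that \texorpdfstring{$A(\eta)\cong S(\eta)$}{A is isomorphic
to S}}

Assume $\overline\eta\notin E[2]$.  Then all $t_k=\theta_k(\eta)$ are nonzero,
and the $X_k=t_kY_k$ form a basis for $V$.

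\begin{theorem}\label{thm.S}
The assignment $(S_0,S_1,S_2,S_3)\mapsto(X_1,X_2,\ii X_3,X_4)$ defines an
isomorphism $S(\eta)\to A(\eta)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem.four} to $G=E[2]$.  The first two rows of
\eqref{eq.table} give the following values of $(Y_1,Y_2,Y_3,Y_4)$, each up to
a nonzero common factor:
\[
\begin{array}{c|c|c|c}
 p&\text{a zero of}&\text{values at }p+\nu&\text{values at }p-\nu\\ \hline
 0&Y_1&(t_1,\,t_2,\,t_3,\,t_4)&(-t_1,\,t_2,\,t_3,\,t_4)\\
 \frac14&Y_2&(t_2,\,-t_1,\,t_4,\,t_3)&(t_2,\,t_1,\,t_4,\,t_3)\\[2pt]
 \frac14\tau&Y_4&(\ii t_4,\,t_3,\,t_2,\,\ii t_1)&
                  (\ii t_4,\,t_3,\,t_2,\,-\ii t_1).
\end{array}
\]
Use the first row for the commutators $[Y_1,Y_k]$, the second for $[Y_2,Y_3]$
and $[Y_2,Y_4]$, and the third for $[Y_4,Y_3]$.  For
$\{k,l,m\}=\{2,3,4\}$ with $l<m$, the lemma gives
\begin{equation}\label{eq.six}
\begin{aligned}
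 \Phi_\eta[Y_1,Y_k]&\sim
 \frac{[Y_1,Y_k]}{t_1t_k}+\frac{\{Y_l,Y_m\}}{t_lt_m}
 \sim [X_1,X_k]+\Bigl(\frac{t_1t_k}{t_lt_m}\Bigr)^2\{X_l,X_m\},\\
 \Phi_\eta[Y_l,Y_m]&\sim
 \frac{[Y_l,Y_m]}{t_1t_k}-\frac{\{Y_1,Y_k\}}{t_lt_m}
 \sim [X_l,X_m]-\{X_1,X_k\}.
\end{aligned}
\end{equation}
These six tensors are a basis for $R_\eta$ by Theorem~\ref{thm.R}.  Up to
powers of $\ii$, they are what the six relations \eqref{eq.Skl} become under
the stated substitution.
\end{proof}

\begin{remark}
At most one $t_k$ vanishes at any $\eta$.  Clearing the denominators in the
middle expressions of \eqref{eq.six} therefore gives tensors that are
holomorphic in $\eta$ and never zero.  By continuity they form a basis for
$R_\eta$ at two-torsion parameters too.  Up to scalars, this is the basis found
in \cite[\S3.2]{Smith}.
\end{remark}

\subsection{The Rains--Ruijsenaars algebra and the proof that
\texorpdfstring{$A(\eta)=\mathcal R(\eta)$}{A equals R}}\label{sec.RR}

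For $a,b,c\in\CC$, let $P(a,b,c)\in V$ be the function
$\theta(z+a)\theta(z+b)\theta(z+c)\theta(z-a-b-c)$.  The algebra
$\mathcal R(\eta)$ is the quotient of $TV$ by the relations
\begin{align*}
 F_\eta(a,b,c_1,c_2)={}&P(a-\nu,b-\nu,c_1+\nu)\otimes P(a+\nu,b+\nu,c_2-\nu)\\
 &-P(a-\nu,b-\nu,c_2+\nu)\otimes P(a+\nu,b+\nu,c_1-\nu),
\end{align*}
where $a,b,c_1,c_2$ range over $\CC$.

\begin{theorem}\label{thm.RR}
For every $\eta\in\CC$, the tensors $F_\eta(a,b,c_1,c_2)$ span $R_\eta$.
Hence $A(\eta)=\mathcal R(\eta)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.R}, it is enough to show that the tensors $F_0$ span
$\bigwedge^2V$ and that $F_\eta=\Phi_\eta F_0$ for each choice of parameters.

We have $F_0=[P(a,b,c_1),P(a,b,c_2)]$, and $P$ is symmetric in its three
parameters.  Choose $a_1,\dots,a_4$, distinct modulo $\Lambda$, whose sum is
not in $\Lambda$.  Let $P_n$ be the function $P$ whose parameters are the
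$a_j$ with $j\neq n$.  Then $P_n(-a_j)=0$ if and only if $j\ne n$, so the
$P_n$ are a basis for $V$.  Any two of them share two parameters, so every
$[P_n,P_{n'}]$ with $n\ne n'$ is an $F_0$.  Thus the $F_0$ span
$\bigwedge^2V$.

Now put $h(z)=\theta(z+a)\theta(z+b)$,
$g_j(z)=\theta(z+c_j)\theta(z-a-b-c_j)$, and $w=[g_1,g_2]$.  By definition,
\begin{align*}
 F_\eta(x,y)&=h(x-\nu)h(y+\nu)\,w(x+\nu,y-\nu),\\
 (\Phi_\eta F_0)(x,y)&=h(x-\nu)h(y+\nu)\,
 \frac{\theta(x-y+\eta)}{\theta(x-y-\eta)}\,w(x-\nu,y+\nu).
\end{align*}
These agree if the function
\begin{equation}\label{eq.Liouville}
 t\longmapsto\frac{w(x+t,y-t)}{\theta(x-y+2t)}
\end{equation}
has the same value at $t=\nu$ and $t=-\nu$.  Both $g_j$ have period $1$ and
satisfy $g_j(z+\tau)=e(-2z+a+b-\tau)g_j(z)$.  So $w$ vanishes when its
arguments are congruent modulo $\Lambda$, and \eqref{eq.Liouville} is entire.
Its numerator and denominator have period $1$, and both are multiplied by
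$e(-2(x-y+2t)-2\tau)$ when $\tau$ is added to $t$.  By Liouville's theorem,
\eqref{eq.Liouville} is constant.
\end{proof}

\begin{remark}\label{rem.RR}
The constancy of \eqref{eq.Liouville} is a form of Weierstrass's three-term
identity, and $F_\eta=\Phi_\eta F_0$ is the part we need of the product
formula \cite[(B.44)]{RR}.  That formula and the basis $(P_n)$ are used in
\cite[Appendix~D]{Smith}, following Rains and Ruijsenaars, to find six
independent $F_\eta$.  Theorem~\ref{thm.R} makes it unnecessary to evaluate
the $F_\eta$ at the vertices.
\end{remark}

\subsection{The Feigin--Odesskii algebra and the proof that
\texorpdfstring{$A(\eta)\cong Q_{4,1}(-\frac12\eta)$}{A is isomorphic to Q}}
\label{sec.FO}

Let $\varphi_\alpha$, $\alpha\in\ZZ_4$, be the standard theta functions of
order four of \cite[\S2.2]{CKS}.  The zeros of $\varphi_\alpha$ form the set
$-\frac\alpha4\tau+\frac14\ZZ+\ZZ\tau$, and
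\begin{equation}\label{eq.FO.basis}
 \varphi_\alpha(z+\tfrac14)=\ii^\alpha\varphi_\alpha(z),\qquad
 \varphi_\alpha(z+\tfrac14\tau)
 =e(-z-\tfrac18+\tfrac38\tau)\,\varphi_{\alpha+1}(z).
\end{equation}
In particular, $\varphi_\alpha(z+\tau)=-e(-4z)\varphi_\alpha(z)$.

For $\mu\notin\frac14\Lambda$, the algebra $Q_{4,1}(\mu)$ has generators
$x_\alpha$, $\alpha\in\ZZ_4$, and relations
\[
 r_{jk}(\mu)=\sum_{s\in\ZZ_4}
 \frac{x_{k-s}\otimes x_{j+s}}{\varphi_{k-j-s}(-\mu)\,\varphi_s(\mu)},
 \qquad j\neq k.
\]
For arbitrary $\mu$, one extends each line $\CC r_{jk}(\mu)$ to a holomorphic
map $L_{jk}$ from $\CC$ to projective space, and takes the span of the
$L_{jk}(\mu)$ as the space of relations \cite[\S3.3]{CKS}.  The existence of
this extension is part of what we prove.

Set
\[
 f_\alpha(z)=e(-2z)\,\varphi_\alpha(z+\tfrac18).
\]
These functions satisfy \eqref{eq.V}, and
$f_\alpha(z+\frac14)=-\ii^\alpha f_\alpha(z)$.  So they are adapted to the
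cyclic group generated by $\frac14$, with $m_{1/4}=-1$ and with $f_\alpha$
indexed by the character $\frac14\mapsto\ii^\alpha$.

\begin{theorem}\label{thm.Q}
For every $\eta\in\CC$, the assignment $x_\alpha\mapsto f_\alpha$ defines an
isomorphism $Q_{4,1}(-\frac12\eta)\to A(\eta)$.  Moreover,
$A(\eta)\cong Q_{4,1}(\frac12\eta)^{\mathrm{op}}$.
\end{theorem}

\begin{proof}
Identify $x_\alpha$ with $f_\alpha$ and put $\mu=-\nu$.  Fix distinct
$j,k\in\{0,1,2,3\}$ and let $p=-\frac18-\frac j4\tau$, which is a zero of
$f_j$.  By \eqref{eq.FO.basis},
\[
 f_\alpha(p+z)=c(z)\,\varphi_{\alpha-j}(z),
\]
where $c$ is nowhere zero and independent of $\alpha$.  Hence
\[
 f_{k-s}(p+\nu)\,f_{j+s}(p-\nu)
 =c(\nu)c(-\nu)\,\varphi_{k-j-s}(-\mu)\,\varphi_s(\mu).
\]
For $\mu\notin\frac14\Lambda$ these numbers are nonzero, and
Lemma~\ref{lem.four} says exactly that
\[
 r_{jk}(\mu)\sim\Phi_{-2\mu}[f_j,f_k].
\]
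The right side is holomorphic in $\mu$ and never zero, by
Proposition~\ref{prop.Phi}.  So it spans $L_{jk}(\mu)$ for every $\mu\in\CC$.
The relation space of $Q_{4,1}(\mu)$ is therefore
$\Phi_\eta(\bigwedge^2V)$, which is $R_\eta$ by Theorem~\ref{thm.R}.

Exchanging the two tensor factors turns the conditions that define $R_\eta$
into those that define $R_{-\eta}$.  Thus
$A(\eta)\cong A(-\eta)^{\mathrm{op}}\cong Q_{4,1}(\frac12\eta)^{\mathrm{op}}$.
\end{proof}

Theorems~\ref{thm.S}, \ref{thm.RR}, and \ref{thm.Q} together prove
\eqref{eq.main}.

\appendix
\section{A comparison of conventions}

In the notation of \cite{Smith}, our $\theta_1,\theta_2,\theta_3,\theta_4$ are
$-\vartheta_{11},\vartheta_{10},\vartheta_{00},\vartheta_{01}$, and
\[
 (X_{11},X_{00},X_{01},X_{10})=(X_1,\,X_3,\,\ii X_4,\,\ii X_2).
\]
Theorem~\ref{thm.S} thus gives the same isomorphism as \cite[\S3.2]{Smith}.

Our $\varphi_\alpha$, $\tau$, and $\mu$ are called $\theta_\alpha$, $\eta$,
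and $\tau$ in \cite{CKS}.  The map $f_\alpha\mapsto\varphi_\alpha$ sends
$f(z)$ to $e(2z-\frac14)f(z-\frac18)$.  It is the translation by $\frac18$
used in \cite[\S3.4]{Smith}, followed by the exponential factor that converts
the multipliers to those of \cite{CKS}.

\begin{thebibliography}{TVdB}

\bibitem[CKS]{CKS}
A.~Chirvasitu, R.~Kanda, and S.~P. Smith,
\emph{Feigin and Odesskii's elliptic algebras},
J. Algebra \textbf{581} (2021), 173--225; arXiv:1812.09550.

\bibitem[LS]{LS}
T.~Levasseur and S.~P. Smith,
\emph{Modules over the 4-dimensional Sklyanin algebra},
Bull. Soc. Math. France \textbf{121} (1993), 35--90.

\bibitem[Od]{Od}
A.~V. Odesskii, \emph{Elliptic algebras},
Russian Math. Surveys \textbf{57} (2002), 1127--1162; arXiv:math/0303021.

\bibitem[OF]{FO}
A.~V. Odesskii and B.~L. Feigin, \emph{Sklyanin elliptic algebras},
Funct. Anal. Appl. \textbf{23} (1989), 207--214.

\bibitem[RR]{RR}
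E.~Rains and S.~Ruijsenaars,
\emph{Difference operators of Sklyanin and van Diejen type},
Comm. Math. Phys. \textbf{320} (2013), 851--889; arXiv:1203.0042.

\bibitem[Sk1]{Skl82}
E.~K. Sklyanin,
\emph{Some algebraic structures connected with the Yang--Baxter equation},
Funct. Anal. Appl. \textbf{16} (1982), 263--270.

\bibitem[Sk2]{Skl83}
E.~K. Sklyanin,
\emph{Some algebraic structures connected with the Yang--Baxter equation.
Representations of quantum algebras},
Funct. Anal. Appl. \textbf{17} (1983), 273--284.

\bibitem[Sm]{Smith}
S.~P. Smith, \emph{The four-dimensional Sklyanin algebras revisited},
arXiv:2610.25541 (2026).

\bibitem[SS]{SS}
S.~P. Smith and J.~T. Stafford,
\emph{Regularity of the four dimensional Sklyanin algebra},
Compositio Math. \textbf{83} (1992), 259--289.

\bibitem[TVdB]{TVdB}
J.~Tate and M.~Van den Bergh,
\emph{Homological properties of Sklyanin algebras},
Invent. Math. \textbf{124} (1996), 619--647.

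\bibitem[WW]{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
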